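\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BG}{B\Gamma_{\infty}^{+}}
\newcommand{\MT}{\mathbf{MTSO}(2)}
\newcommand{\cpinf}{\mathbb{CP}^{\infty}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Postnikov invariants of the stable mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

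\begin{abstract}
Ebert computed the Postnikov invariants $k^n$ of $\BG$, the plus construction of the stable mapping class group, for $n\leq 4$. We treat all degrees. For every $m\geq 1$, the invariant $k^{2m}$ has order exactly $(m-1)!$, and $k^n$ is nonzero for every odd $n\geq 3$. The main step is to show that $(m-1)!$ annihilates the torsion subgroup of $\pi_{2m}(\BG)$, a group which is unknown in general. The tools are the Madsen-Weiss theorem, the equivariant $J$-homomorphism and the connective image of $J$ spectrum.
\end{abstract}

\section{Introduction and overview}

Write $\Gamma_{g,1}$ for the mapping class group of an oriented surface of genus $g$ with one boundary circle, and $\Gamma_\infty=\colim_g\Gamma_{g,1}$. This group is perfect, so its plus construction $\BG$ is simply connected. By Harer stability, $\BG$ has the homology of $\Gamma_{g,1}$ in a range which grows with $g$. Madsen and Weiss \cite{MW} proved that $\BG\simeq\Omega^\infty_0\MT$, where $\MT=\mathbb{CP}^\infty_{-1}$ is the Madsen-Tillmann spectrum \cite{MT}. Thus the rational cohomology is a polynomial algebra on the primitive Miller-Morita-Mumford classes $\kappa_i\in H^{2i}$. The homotopy groups are finite in odd degrees and have rank one in positive even degrees. Galatius \cite{Gal} computed the homology with $\bF_p$-coefficients, and Galatius, Madsen and Tillmann \cite{GMT} found the divisibility of the $\kappa_i$ modulo torsion. The torsion in the homotopy groups involves the stable stems and is only known in a range; see Rognes \cite{Rog} for the prime $2$.

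This paper is about the way in which these homotopy groups are glued together. For a simply connected space $X$, the fibration $\tau_{\leq n}X\to\tau_{\leq n-1}X$ of Postnikov sections is classified by a class
$$k^n\in H^{n+1}(\tau_{\leq n-1}X;\pi_n(X)).$$
The main theorem of Ebert's paper \cite{Eb} says that for $X=\BG$, the classes $k^2$ and $k^4$ vanish and $k^3$ has order $2$. In higher degrees there are upper bounds for the order which hold for all infinite loop spaces, due to Arlettaz \cite{Arl} and Mathew \cite{Mat}. We know of no earlier determination of the order for $\BG$ beyond degree $4$. Our first result settles all even degrees.

\begin{thm}\label{even}
For each $m\geq1$, the Postnikov invariant $k^{2m}$ of $\BG$ has order $(m-1)!$.
\end{thm}

These are the orders which Peterson \cite{Pet} found for $BU$, whose homotopy groups are torsion-free. The second result shows that Ebert's two vanishing statements are the only ones.

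\begin{thm}\label{vanishing}
Let $n\geq2$. The Postnikov invariant $k^n$ of $\BG$ is trivial if and only if $n=2$ or $n=4$.
\end{thm}

We also find that $k^5$ has order $2$. We do not determine the exact order of $k^n$ for odd $n\geq7$.

The order of $k^n$ can be read off from the Hurewicz homomorphism $h:\pi_n\to H_n$. Accordingly, Theorem \ref{even} splits into a statement about the free part and a statement about torsion.

\begin{prop}\label{free}
The map $h$ sends a generator of $\pi_{2m}(\BG)/\Tors$ to $(m-1)!$ times an indivisible element of $H_{2m}(\BG;\bZ)/\Tors$.
\end{prop}

\begin{thm}\label{torsion}
For each $m\geq1$, the torsion subgroup of $\pi_{2m}(\BG)$ is annihilated by $(m-1)!$.
\end{thm}

Most of the work goes into Theorem \ref{torsion}. Let $\val_p$ be the $p$-adic valuation. The Adams vanishing line bounds $\val_p$ of the exponent by $m/(p-1)+O(1)$. This is not enough, because
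\begin{equation}\label{legendre}
\val_p((m-1)!)=\frac{m-1-\sigma_p(m-1)}{p-1},
\end{equation}
and the sum $\sigma_p(m-1)\leq(p-1)\log_pm$ of the $p$-adic digits is unbounded. The gain comes from parity: torsion of even degree is invisible in image of $J$ theory, so it lifts to the cokernel of $J$. For the sphere, bounds of this kind are due to Davis and Mahowald \cite{DM3}, Gonz\'alez \cite{Gon} and Burklund, Hahn and Senger \cite{BHS}, building on Mahowald's $bo$-resolutions \cite{Mah}. We need bounds for a spectrum with infinitely many cells, with constants that are good enough in every degree.

Section \ref{hurewicz} contains the proof of Proposition \ref{free} and the odd-dimensional input for Theorem \ref{vanishing}. Theorem \ref{torsion} is proved at odd primes in section \ref{oddprimes} and at the prime $2$ in section \ref{two}. The results are assembled in section \ref{end}.

\section{The Hurewicz map and the $J$-homomorphism}\label{hurewicz}

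We write $\pi^s_k$ for the stable stems and $Q=\Omega^\infty\Sigma^\infty$. There is a cofiber sequence
\begin{equation}\label{cofib}
\bS^{-2}\xrightarrow{\iota}\MT\xrightarrow{\omega}\Sigma^\infty\cpinf_+\xrightarrow{\trf}\bS^{-1},
\end{equation}
and the circle transfer $\trf$ restricts to $\eta$ on the summand $\bS^0$ of $\Sigma^\infty\cpinf_+$ (see \cite[\S2]{Eb}). Since $2\eta=0$, there is a map $\epsilon:\bS^0\to\MT$ whose composite with $\omega$ and the projection to $\bS^0$ has degree $2$.

Let $J:SO\to Q_0\bS^0$ be the $J$-homomorphism, $r:U\to SO$ the realification and $a_m\in\pi_{2m+1}(U)$ a generator. We use the classical description of the image of $J$ freely, see \cite{Ad}, \cite{DM3}, \cite{Rav}. The following result is the link with \eqref{cofib}.

\begin{thm}[Becker-Schultz \cite{BS}; see also \cite{Cr}, \cite{MMM}]\label{bs}
There is a map $\theta:U\to Q\Sigma\cpinf_+$ such that $\trf\circ\theta\simeq\pm J\circ r$, and $\theta_*a_m$ generates $\pi^s_{2m}(\cpinf_+)/\Tors$ for all $m$.
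\end{thm}

We also need a simple observation on filtrations.

\begin{lem}\label{filtration}
Let $Z$ be a bounded below spectrum with cells in even dimensions only. Every torsion element of $\pi_{2m}(Z)$ has Adams-Novikov filtration at least $2$, and hence mod $p$ Adams filtration at least $2$.
\end{lem}

\textbf{Proof:} Filtration $0$ is impossible since $MU_*(Z)$ is torsion-free. Filtration $1$ is impossible since the $E_2$-term lies in even internal degrees.\qed

\subsection{Even degrees}

Let $D_m$ be the denominator of $B_{m+1}/(m+1)$, where $B_2=1/6$, $B_3=0$, $B_4=-1/30,\ldots$ are the Bernoulli numbers. In particular $D_m=1$ for even $m$. Let $s_m=m!\,\mathrm{ch}_m\in H^{2m}(BU;\bZ)$. We quote the following from \cite[\S4 and Theorem 1.1]{GMT}.
\begin{itemize}
\item The map $Q\cpinf\to BU$ is an isomorphism on homotopy groups modulo torsion (Segal). Its composite with $\omega$ is a virtual bundle $\xi$ on $\BG$ with $s_m(\xi)=\kappa_m$ rationally.
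\item For odd $m$, the Hodge bundle has $s_m=\pm\frac{B_{m+1}}{m+1}\kappa_m$ rationally (Mumford, Morita).
\item For odd $m$, the largest divisor of $\kappa_m$ in $H^{2m}(\BG;\bZ)/\Tors$ is $D_m$.
\end{itemize}
By the first two facts, some integral combination $\zeta$ of the two bundles satisfies $s_m(\zeta)=\kappa_m/D_m$. On spherical classes $s_m=\pm mc_m$, so
\begin{equation}\label{chern}
\langle c_m(\zeta),h(x)\rangle=\pm\frac{\langle\kappa_m,h(x)\rangle}{mD_m}\qquad\text{for }x\in\pi_{2m}(\BG).
\end{equation}
The next lemma is a stable computation of the kind studied by Crabb and Knapp \cite{CK}, and we claim no novelty for it.

\begin{lem}\label{james}
A generator $x_m$ of $\pi_{2m}(\BG)/\Tors$ satisfies $\langle\kappa_m,h(x_m)\rangle=\pm m!D_m$.
\end{lem}

\textbf{Proof:} By Bott's divisibility theorem, the left side of \eqref{chern} is a multiple of $(m-1)!$. So it suffices to realize the value $\pm m!D_m$. We claim that $D_mJ(r_*a_m)\in\eta\pi^s_{2m}$.

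If $m\equiv0\pmod4$, then $\pi_{2m+1}(SO)$ consists of multiples of $\eta$, and if $m\equiv2\pmod 4$ it is zero. For odd $m$, the image of $J$ in $\pi^s_{2m+1}$ is cyclic of order $2D_m$. If $m\equiv3\pmod4$, then $r_*a_m$ is twice a generator, so $D_mJ(r_*a_m)=0$. If $m\equiv1\pmod4$, the element of order $2$ in the image of $J$ is $\eta^2\mu$, where $\mu\in\pi^s_{2m-1}$ is Adams' element. This proves the claim.

By Theorem \ref{bs}, there is thus $w\in\pi^s_{2m}$ such that $D_m\theta_*a_m+w$ has trivial transfer. It lifts to $\pi_{2m}(\MT)$, and $\xi$ maps the lift to $D_m$ times a generator of $\pi_{2m}(BU)$. On such a generator, $s_m$ has the value $\pm m!$.\qed

\medskip
\textbf{Proof of Proposition \ref{free}:} Consider the bicommutative Hopf algebra $\Lambda=H_*(\BG;\bZ)/\Tors$, with antipode $\chi$. For $w\in\Lambda_{2m}$ with coproduct $\sum w'\otimes w''$, put
$$\mathcal N(w)=\sum\tfrac12\deg(w')\,w'\chi(w'')\in\Lambda_{2m}.$$
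This operator multiplies primitives by $m$ and kills products of elements of positive degree. As $\Lambda\otimes\bQ$ is primitively generated, $\mathcal N(w)$ is primitive and $\langle\kappa_m,\mathcal N(w)\rangle=m\langle\kappa_m,w\rangle$.

We construct a primitive $z\in\Lambda_{2m}$ with $\langle\kappa_m,z\rangle=mD_m$. If $m$ is odd, choose $w$ with $\langle\kappa_m,w\rangle=D_m$ and set $z=\mathcal N(w)$.

If $m$ is even, we use the $S^2$-bundle over $\cpinf$ given by the rotation action. Its Madsen-Tillmann map, translated to the base component, is a map $f:\cpinf\to\BG$. The two fixed points give $f^*\kappa_i=(1+(-1)^i)c_1^i$. Let $w_i\in\Lambda_{2i}$ be the image of $[\mathbb{CP}^i]$. For odd $i$, every monomial of degree $2i$ in the $\kappa$-classes has a factor of odd index, so $w_i=0$. Hence $z=\frac12\mathcal N(w_m)=\sum_{i\text{ even}}\frac i2w_i\chi(w_{m-i})$ lies in $\Lambda$, and $\langle\kappa_m,z\rangle=m$.

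The rational primitives of degree $2m$ form a line, so Lemma \ref{james} gives $h(x_m)=\pm(m-1)!z$. By \eqref{chern}, $\langle c_m(\zeta),z\rangle=\pm1$. Therefore $z$ is indivisible.\qed

\subsection{Odd degrees}

\begin{prop}\label{odd}
For odd $n\geq5$, the map $h:\pi_n(\BG)\to H_n(\BG;\bZ)$ is not split injective.
\end{prop}

\textbf{Proof:} Suppose first that $n\equiv5\pmod8$, and consider $g=\Omega^\infty\iota\circ\Omega^2J:\Omega^2SO\to\BG$. By Theorem \ref{bs} and \eqref{cofib}, $g\circ\Omega^2r$ is nullhomotopic. Bott periodicity identifies $\Omega^2r$ with the projection $U\to U/Sp$. This projection is onto in integral homology by the Leray-Hirsch theorem, because $H^*(U)\to H^*(Sp)$ is onto. Hence $g$ vanishes on reduced homology, and $h(g_*\rho)=0$ for a generator $\rho$ of $\pi_{n+2}(SO)$.

To see that $g_*\rho\neq0$, we must show that $J(\rho)$ is not the transfer of an element of $\pi^s_{n+1}(\cpinf_+)$. The generator given by Theorem \ref{bs} has transfer $\pm2J(\rho)$. The transfer of a torsion element has trivial complex $e$-invariant, by Lemma \ref{filtration}. But $e(J(\rho))\in\bQ/\bZ$ has even order, so it is not a multiple of $2e(J(\rho))$.

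In the remaining cases $n\geq7$. Put $p=3$ if $n\equiv3\pmod4$, and $p=2$ if $n\equiv1\pmod8$. It is enough to find an element of $\pi_n(\BG)$ which is not divisible by $p$ and whose mod $p$ Hurewicz image is zero. Write $n=2l+1$ and let $\alpha=J(r_*a_l)\in\pi_n(Q_0\bS^0)$. This element generates the $p$-primary image of $J$, which is a nonzero direct summand. So $\alpha$ is not divisible by $p$. Its mod $p$ Hurewicz image vanishes, since $h(a_l)$ is divisible by $l!$ and $l\geq3$.

For $p=3$, the element $\epsilon_*\alpha$ has the required properties. For $p=2$, note that $\eta\alpha=0$ since $\pi_{n+1}(U)=0$. Hence $\alpha\in\pi_n^s\subset\pi^s_n(\cpinf_+)$ lifts along $\omega$. Any lift has the required properties, because $\Omega^\infty\omega$ is injective in mod $2$ homology \cite[Theorem 1.3]{Gal}.\qed

\section{The torsion at odd primes}\label{oddprimes}

In this section and the next, we put
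$$X=\Sigma^2\MT,\qquad N=2m+2,$$
so that $X$ has one cell in each even dimension $\geq0$ and $\pi_N(X)=\pi_{2m}(\BG)$.

Let $p$ be odd, let $q=2p-2$, and localize at $p$. Write $H=H\bF_p$. Let $\ell$ be the Adams summand of connective $K$-theory. It is a commutative ring spectrum with $\ell_*=\bZ_{(p)}[v]$ and $|v|=q$. Define $\phi:\ell\to\Sigma^q\ell$ by $v\phi=\psi^\gamma-1$, where $\gamma$ generates $(\bZ/p^2)^\times$. Let $j$ be the fiber of $\phi$, and let $c$ be the fiber of the unit $\bS\to j$. The spectrum $c$ has finite homotopy groups and is $K$-acyclic \cite{Bou}.

If $Z$ is connective with even cells only, then $j_N(Z)$ injects into the torsion-free group $\ell_N(Z)$. Consequently
\begin{equation}\label{lift}
\Tors\pi_N(Z)\text{ is a quotient of }\pi_N(c\wedge Z).
\end{equation}

\subsection{The connective $K$-theory of $c$}

Let $E$ be the exterior algebra on the Milnor operations $Q_0,Q_1$. In terms of the conjugate Milnor generators,
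$$H_*(\ell)=\bigoplus_{i=0}^{p-1}\bar\xi_1^{\,i}D,\qquad D=\bF_p[\bar\xi_1^{\,p},\bar\xi_2,\ldots]\otimes\Lambda[\bar\tau_2,\bar\tau_3,\ldots].$$
This is a splitting of $E$-modules. Since $\phi$ pulls the bottom cohomology class back to a unit multiple of $P^1$, the map $\phi_*$ is a unit multiple of $\partial/\partial\bar\xi_1$.

Let $\fm=(p,v)\subset\ell_*$. We use the following computation of Adams, Kane and Lellmann (\cite[III.17]{Ad2}, \cite{Kane}, \cite{Lel}). The torsion subgroup of $\ell_*\ell$ maps isomorphically onto $Q_0Q_1H_*(\ell)$, and as an $\ell_*$-module
\begin{equation}\label{coop}
\ell_*\ell/\Tors\cong\bigoplus_{n\geq0}\Sigma^{qn}\fm^{\val_p(n!)}.
\end{equation}

\begin{prop}\label{splitting}
There is a splitting of $\ell$-modules $\ell\wedge c\simeq\bigvee_{r\geq1}M_r$, where $M_r$ has no homotopy below degree $qp^r-2$, the identity of $M_r$ is annihilated by $p^r$, and $M_1$ is a wedge of suspensions of $H$.
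\end{prop}

\textbf{Proof:} The module $\Sigma^2\ell\wedge c$ is the cofiber of the map
$$F:A=\ell\wedge(\ell/\bS)\longrightarrow B=\ell\wedge\Sigma^q\ell$$
induced by $\phi$. For an $\ell$-module $M$, consider the $E$-module $H^\ell_*(M)=\pi_*(H\wedge_\ell M)$; thus $H^\ell_*(\ell\wedge Z)=H_*(Z)$. The $\ell$-module $H=\ell/(p,v)$ is finite and self-dual up to suspension. Therefore module maps $\Sigma^dH\to M$ and $M\to\Sigma^dH$ correspond bijectively to $E$-linear maps on $H^\ell_*$. In particular, a free summand of $H^\ell_*(M)$ of finite type is realized by a wedge summand of $M$, which is a wedge of suspensions of $H$.

By the formula for $\phi_*$, we can write $H^\ell_*(A)=K\oplus V$ and $H^\ell_*(B)=V\oplus K'$ as $E$-modules, so that $F_*$ is zero on $K$ and the identity on $V$. Here $K=D/\bF_p$ and $K'=\Sigma^q\bar\xi_1^{\,p-1}D$ both begin in degree $pq$. Split each of $K$, $V$, $K'$ into a free module and a module killed by $Q_0Q_1$. Realizing the free parts gives
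$$A\simeq A'\vee H_K\vee H_V,\qquad B\simeq B'\vee H_V\vee H_{K'}.$$
All components of $F$ other than $F':A'\to B'$ are determined by homology. So they vanish, except for an equivalence $H_V\to H_V$. Thus the cofiber of $F$ is $\Sigma H_K\vee H_{K'}\vee M$, where $M$ is the cofiber of $F'$.

The Eilenberg-MacLane summands account for all of the torsion. Putting $d_n=\val_p(n!)$, we get from \eqref{coop}
$$\pi_*A'=\bigoplus_{n\geq1}\fm^{d_n}e_n,\qquad\pi_*B'=\bigoplus_{n\geq1}\fm^{d_{n-1}}e_n,\qquad|e_n|=qn.$$
After inverting $v$, the map $F'$ takes the form $e_n\mapsto\sum_i\lambda_{in}v^{n-i}e_i$ with $\lambda_{in}\in\bZ_{(p)}$. Since $p^{d_n}e_n\in\pi_*A'$, we have $\lambda_{in}=0$ for $i>n$. Since $c$ is $K$-acyclic, this triangular matrix is invertible, and so its diagonal entries are units. The matrix and its inverse both preserve $\bigoplus\fm^{d_n}e_n$, because $d_n$ is nondecreasing. It follows that
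$$\pi_*M\cong\bigoplus_{n\geq1}\Sigma^{qn}\fm^{d_{n-1}}/\fm^{d_n}.$$

The ring $\ell_*$ has global dimension $2$, and $q\geq4$. By the universal coefficient spectral sequence, $\pi_*$ is therefore fully faithful on $\ell$-modules with homotopy in degrees divisible by $q$. So $M$ splits according to this direct sum. The $n$th summand is annihilated by $p^{\val_p(n)}$, and it is a wedge of suspensions of $H$ if $\val_p(n)=1$. Let $\Sigma^2M_r$ be the wedge of the summands with $\val_p(n)=r$, together with $\Sigma H_K\vee H_{K'}$ if $r=1$.\qed

\subsection{The primes $p\geq5$}

Let $c^s$ denote the $s$-fold smash power. It has no homotopy below degree $s(pq-2)$. Put
$$b_r=\Big\lfloor\frac N{qp^r-2}\Big\rfloor=\Big\lfloor\frac{m+1}{(p-1)p^r-1}\Big\rfloor,\qquad\varrho(s)=\sharp\{r\geq1\mid s\leq b_r\}.$$

\begin{lem}\label{step}
For connective $Z$ and $s\geq1$, the cokernel of $\pi_N(c^{s+1}\wedge Z)\to\pi_N(c^s\wedge Z)$ is annihilated by $p^{2\varrho(s)}$.
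\end{lem}

\textbf{Proof:} The spectrum $\ell\wedge c^s\wedge Z$ is the wedge of all $M_{r_1}\wedge_\ell\cdots\wedge_\ell M_{r_s}\wedge Z$. Such a summand is annihilated by $p^r$ with $r=\min r_i$. If it has homotopy in a degree $\leq N$, then $s(qp^r-2)\leq N$, so $r\leq\varrho(s)$. Thus $p^{\varrho(s)}$ kills $\ell_n(c^s\wedge Z)$ for $n\leq N$, and $p^{2\varrho(s)}$ kills $j_N(c^s\wedge Z)$. The cokernel embeds in the latter group.\qed

\medskip
Since $\sum_s\varrho(s)=\sum_rb_r$, Lemma \ref{step} and \eqref{lift} show that $\Tors\pi_N(X)$ is annihilated by $p^{2\sum b_r}$. If $p\geq5$ and $b_r\geq1$, then
$$m-1\geq b_r((p-1)p^r-1)-2\geq2b_rp^r.$$
Hence $2\sum b_r\leq\sum\lfloor(m-1)/p^r\rfloor=\val_p((m-1)!)$. This is Theorem \ref{torsion} for $p\geq5$.

\subsection{The prime $3$}

At $p=3$, the map $\epsilon$ gives a splitting $X\simeq\bS^2\vee X'$. We treat the two summands separately.

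The cohomology of $\Sigma^{-2}X'$ has a basis $x^i$, with $i\geq-1$ and $i\neq0$, and $P^1x^i=ix^{i+2}$. The Steenrod operations preserve the parity of $i$. The basis is the union of the triples $\{x^i,x^{i+2},x^{i+4}\}$ with $i\equiv2\pmod3$, and $P^1P^1$ is nonzero on each triple. So the comodule $H_*(X')$ has a filtration whose quotients are nonnegative suspensions of $T=\bF_3\{1,\bar\xi_1,\bar\xi_1^{\,2}\}$.

\begin{lem}\label{last}
Let $t=b_2+1$. In stem $N$, the Adams $E_2$-term of $c^t\wedge X'$ vanishes in filtrations above $(N-10t)/11$.
\end{lem}

\textbf{Proof:} It suffices to prove this for the comodule $T\otimes H_*(c^t)$ in all stems $\leq N$. Put $\bar D=D/\bF_3$; it begins in degree $12$. Tensor our comodule with the resolution $D\otimes\bar D^{\otimes\bullet}$ of $\bF_3$. As $T\otimes D\cong H_*(\ell)$, change of rings gives a spectral sequence which converges to the groups in question and starts with $\Ext^i_E(\bF_3,\bar D^{\otimes\sigma}\otimes H_*(c^t))$. A class of stem $n$ in this group contributes to stem $n-\sigma$ and filtration $i+\sigma$.

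By Proposition \ref{splitting}, $H_*(c^t)$ is the sum of a free $E$-module in degrees $\geq10t$ and a module in degrees $\geq34t>N$. The second summand does not contribute to stems $\leq N$. The first contributes only with $i=0$, and to stems $\geq10t+11\sigma$.\qed

\medskip
Use Lemma \ref{step} for $s\leq b_2$ and then Lemma \ref{last}. We find that $\Tors\pi_N(X')$ is annihilated by $3^{G(m)}$, where
$$G(m)=4b_2+2\sum_{r\geq3}b_r+\Big\lfloor\frac{2m+3-10b_2}{11}\Big\rfloor\leq\frac{4m+5}{11}+\frac{3(m+1)}{53}.$$
For $m\geq60$, the right side is at most $\frac{m-1}2-\log_3m$, which is at most $\val_3((m-1)!)$ by \eqref{legendre}. Both $G(m)$ and $\val_3((m-1)!)$ are nondecreasing, so the following table covers $m<60$.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline $m$&1--3&4--9&10--15&16--19&20--30&31--46&47--57&58--59\\
\hline $G(m)\leq$&0&1&3&6&8&14&21&22\\
\hline $\val_3((m-1)!)\geq$&0&1&4&6&8&14&21&27\\
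\hline
\end{tabular}
\end{center}

It remains to bound the exponent of $\pi^s_{2m}$. Here we follow Burklund's method \cite{Bur}. The Adams-Novikov group $E_2^{s,t}(\bS)$ is zero unless $t=4u$. For $u>0$ it is annihilated by $4^u-1$, hence by $3u$, because the Adams operation $\psi^2$ acts both trivially and as $4^u$. For even $s$ it vanishes when $t<6s$; this is the usual vanishing line, which follows from the algebraic Novikov and May spectral sequences \cite{Rav}. So in stem $2m$, only the values $m/2<u\leq3m/5$ occur. There are $L\leq m/10+1/2$ of them, and $\pi^s_{2m}$ is annihilated by
$$3^L\cdot\lfloor3m/5\rfloor!\,/\,\lfloor m/2\rfloor!.$$
For $m\geq6$ we have $L\leq\lfloor m/6\rfloor$, so $3^L$ divides $\lfloor m/2\rfloor!$ and the displayed number divides $(m-1)!$. For $m\leq4$ the group is zero, and for $m=5$ it is $\bZ/3$. This proves Theorem \ref{torsion} at $p=3$.

\section{The torsion at the prime $2$}\label{two}

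We now localize at $2$. Since $Sq^2x^{2i-1}=x^{2i}$ in $H^*(\MT;\bF_2)$, the cells of $X$ in dimensions $4i$ and $4i+2$ form a copy of $\Sigma^{4i}C\eta$. We call it the $i$th \emph{block}. Put
$$a=\sigma_2(m-1),\qquad e=\val_2((m-1)!)=m-1-a,$$
and fix a torsion element $y\in\pi_N(X)$. We have to show that $2^ey=0$.

To keep track of Adams filtrations, we use the $H\bF_2$-synthetic spectra of Pstr\k{a}gowski \cite{Pst}. We need the following properties; see also \cite[\S9]{BHS}.
\begin{itemize}
\item There is a symmetric monoidal functor $Z\mapsto\wt Z$ from spectra to synthetic spectra. It preserves filtered colimits, and those cofiber sequences which are short exact in mod $2$ homology.
\item Homotopy groups $\pi_{n,s}$ are indexed by stem and filtration, and the categorical suspension is $\Sigma^{1,-1}$. There are elements $\tau$, $\tilde2$, $\tilde\eta$ of bidegrees $(0,-1)$, $(0,1)$, $(1,1)$, with $2=\tau\tilde2$. The cofibers of $\tilde2$ and $\tilde\eta$ are $\wt{\bS/2}$ and $\wt{C\eta}$.
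\item Inverting $\tau$ recovers $\pi_n(Z)$. The image of $\pi_{n,s}(\wt Z)$ consists of the elements of Adams filtration $\geq s$.
\item Let $Z$ be bounded below and of finite type. Then $\pi_{n,s}(\wt Z)/\tau\pi_{n,s+1}(\wt Z)$ is the group of permanent cycles in that bidegree, and $\pi_{n,s}(\wt Z)=0$ if stem $n$ has none in filtrations $\geq s$. A class hit by $d_r$ has a lift killed by $\tau^{r-1}$. If there are no differentials, there is no $\tau$-torsion.
\end{itemize}
The last two points are stated in \cite{BHS} for $2$-complete spectra. They hold for $2$-local spectra of finite type as well, since all groups involved are finitely generated.

\subsection{The range $m\geq17$}

Let $\phi:ko\to\tau_{\geq4}ko=\Sigma^4ksp$ be the usual lift of $\psi^3-1$. Let $\mathbf J$ be the fiber of $\wt\phi$ in synthetic spectra, and let $\mathbf C$ be the fiber of the unit $\wt\bS\to\mathbf J$. After inverting $\tau$, the unit is a $K(1)$-equivalence.

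The Adams $E_2$-terms of $ko\wedge C\eta$ and $ksp\wedge C\eta$ are $\bF_2[h_0,v_1]$ and, up to a filtration shift, its ideal $(h_0,v_1)$. Both lie in even stems and have no $h_0$-torsion. Let $Y=\bS/2\wedge C\eta$. For $Z=X$ or $Z=Y$, it follows that the $E_2$-terms of $ko\wedge Z$ and $ksp\wedge Z$ lie in even stems. Hence
\begin{equation}\label{inject}
\pi_{n,s}(\mathbf J\otimes\wt Z)\subset\pi_{n,s}(\wt{ko\wedge Z})\subset ko_n(Z)\qquad\text{for even }n.
\end{equation}

The spectrum $Y$ has a self-map $v_1$ of degree $2$ and filtration $1$ \cite{DM1}. Our main input is the following description of its Adams spectral sequence.

\begin{thm}[Davis-Mahowald \cite{DM2}; Burklund-Hahn-Senger {\cite[\S14, Theorem 14.1]{BHS}}]\label{band}
Consider stems $n$ and filtrations $s$ with $5s\geq n+13$.
\begin{enumerate}
\item In this region, $E_2(Y)$ agrees with $\bF_2[v_1^{\pm1},h_{2,1},h_{3,1},\ldots]$, where $h_{i,1}$ has stem $2^{i+1}-3$ and filtration $1$.
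\item If $n\geq15$, all $\tau$-power torsion in $\pi_{n,s}(\wt Y)$ is killed by $\tau$.
\item If $n\geq15$, the elements of $\pi_n(Y)$ of filtration $\geq(n+13)/5$ have filtration $\geq(n-3)/2$, and they map isomorphically onto $\pi_n(L_{K(1)}Y)\cong\bZ/2$.
\end{enumerate}
\end{thm}

\begin{lem}\label{W}
Let $W=\mathbf C\otimes\wt Y$, let $n$ be odd and $5s\geq n+13$. Then $\tau\pi_{n,s}(W)=0$. If moreover $2s>n-9$, then $\pi_{n,s}(W)=0$.
\end{lem}

\textbf{Proof:} We have $\pi_{*,*}(\wt{ko\wedge Y})=\bF_2[\tau,v_1]$, and all of it comes from $\wt Y$. By \eqref{inject}, the map $\wt Y\to\mathbf J\otimes\wt Y$ is thus onto in even stems. So $\pi_{n,s}(W)$ is the kernel of $\pi_{n,s}(\wt Y)\to\pi_{n,s}(\mathbf J\otimes\wt Y)$.

The monomials $v_1^ih_{2,1}$ lie on the line $n-2s=3$, and all other monomials of odd stem have $n-2s\geq9$. If $n<15$, the hypothesis forces $n-2s<3$, so $\pi_{n,s}(\wt Y)=0$. Let $n\geq15$. An element of the kernel dies $K(1)$-locally. It is $\tau$-power torsion by part 3 of Theorem \ref{band}, and so it is killed by $\tau$ by part 2. If $2s>n-9$, the only possible class in filtration $\geq s$ is $v_1^ih_{2,1}$. This class survives by part 3, so $\pi_{n,s}(\wt Y)$ has no $\tau$-power torsion.\qed

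\medskip
To pass from mod $2$ to integral information, we need to control the $\tilde2$-towers. For a synthetic spectrum $Z$, let $L_n(Z)=\colim_s\pi_{n,s}(Z)$, the colimit being taken along $\tilde2$. Put
$$d=\lfloor\log_2(m+2)\rfloor-1.$$

\begin{lem}\label{towers}
The group $L_N(\mathbf C\otimes\wt X)$ is annihilated by $2^d$.
\end{lem}

\textbf{Proof:} By the Adams vanishing line, $L_*(\wt\bS)$ is $\bZ_{(2)}$ in degree $0$. So the attaching maps of $\wt X$, which lie in odd stems, become trivial one after the other when $\tilde2$ is inverted. Hence $L_N(\mathbf C\otimes\wt X)\cong\bigoplus_{i\geq0}L_{N-2i}(\mathbf C)$.

For $ko$ and $\tau_{\geq4}ko$, the groups $L_*$ lie in degrees $4i$. Sending $x\in\pi_{4i,s}$ to $2^{-s}x$ identifies $L_{4i}$ with the lattice in $\pi_{4i}\otimes\bQ$ spanned by $2^{-s_i}g_i$, where $g_i$ generates $\pi_{4i}$ and has Adams filtration $s_i$. For $i\geq1$, this filtration is smaller by $3$ in $\tau_{\geq4}ko$ than in $ko$. On $\pi_{4i}$, the map $\phi$ is multiplication by $9^i-1$, which has valuation $3+\val_2(i)$. Thus $L_{4i-2}(\mathbf C)\cong\bZ/2^{\val_2(i)}$ for $i\geq1$, and the other groups $L_*(\mathbf C)$ vanish. Finally, $4i-2\leq N$ implies $\val_2(i)\leq d$.\qed

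\medskip
Now let $m\geq17$. We record that $a+d\geq4$ and
\begin{equation}\label{ineq}
10(a+d)\leq3m+9.
\end{equation}
Indeed, $a+d$ is at most $6$, $7$ and $9$ in the ranges $17\leq m\leq23$, $24\leq m\leq29$ and $30\leq m\leq61$, and at most $2\log_2m$ in general.

By Lemma \ref{filtration}, $y$ comes from $\pi_{N,2}(\wt X)$. By \eqref{inject}, and since $ko_N(X)$ is torsion-free, it lifts further to $\bar y\in\pi_{N,2}(\mathbf C\otimes\wt X)$. Consider
$$z=\tau^d\tilde2^e\bar y\in\pi_{N,f}(\mathbf C\otimes\wt X),\qquad f=m+1-a-d.$$
It maps to $2^ey$, so it suffices to show that a power of $\tau$ kills $z$.

By Lemma \ref{towers} and $2^d=\tau^d\tilde2^d$, we have $\tilde2^{K+1}z=0$ for some $K$. So $z$ is the boundary of a class
$$u\in\pi_{N+1,f}(\mathbf C\otimes\wt X\otimes P),\qquad P=\Sigma^{0,-K}\wt\bS/\tilde2^{K+1}.$$
The object $P$ has an increasing filtration with quotients $\Sigma^{0,-k}\wt\bS/\tilde2$ for $0\leq k\leq K$, and $\wt X$ is filtered by its blocks. The product filtration $F_0\to F_1\to\cdots$ of $\mathbf C\otimes\wt X\otimes P$ satisfies
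$$\pi_{N+1,s}(F_\lambda/F_{\lambda-1})=\bigoplus_{i+k=\lambda}\pi_{N+1-4i,\,s+k}(W)\qquad(i\geq0,\ 0\leq k\leq K).$$

Put $l=a+d-4\geq0$. Inequality \eqref{ineq} says that $5(f-l)\geq(N+1)+13$. So Lemma \ref{W} applies to every summand as long as $s\geq f-l$. For $s=f$, it shows that the summand vanishes if $k+2i>l$. Hence $u$ lifts to $F_l$. All the groups with $s\geq f-l$ are killed by $\tau$. Therefore $\tau u$ lifts to $F_{l-1}$, then $\tau^2u$ lifts to $F_{l-2}$, and so on, until $\tau^{l+1}u=0$. Thus $2^ey=0$ for $m\geq17$.

\subsection{The range $9\leq m\leq16$}

Here we use the Adams spectral sequence of the sphere (\cite{MaT}, \cite[Appendix A3]{Rav}). In even stems $0<k\leq34$, it has the following properties, where $\mu$ and $\rho$ denote Adams' elements and the generators of the image of $J$.
\begin{enumerate}
\item[(i)] For $k\leq20$ in filtration $\geq9$, and for $k\leq28$ in filtration $\geq12$, the only classes in $E_2$ are $h_1P^2h_1$ and $h_1P^3h_1$. They detect elements $\eta\mu$, and $\eta^2\mu\neq0$.
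\item[(ii)] In stem $22$, all classes of filtration $\geq9$ are hit by $d_2$. In stem $30$, all classes of filtration $\geq12$ are hit by $d_4$.
\item[(iii)] In stem $24$ and filtration $\geq9$, the only classes are $h_1^2Pd_0$ and $P^2c_0$, in filtrations $10$ and $11$. In stem $32$ and filtration $\geq10$, they are $h_1^2P^2d_0$ and $P^3c_0$, in filtrations $14$ and $15$. In each pair, the first is hit by $d_2$ and the second detects $\eta\rho$, with $\eta^2\rho\neq0$.
\item[(iv)] Every element of $\pi^s_k$ of filtration $\geq9$ is a multiple of $\eta$.
\end{enumerate}

Being torsion, $y$ comes from the skeleton $X^{(N-2)}$, where it has filtration $\geq2$. So $2^ey$ is the image of a class $z\in\pi_{N,s}(\wt{X^{(N-2)}})$ with $s=e+2$. The pairs $(N,s)$ are
$$(20,9),\ (22,9),\ (24,10),\ (26,10),\ (28,12),\ (30,12),\ (32,13),\ (34,13).$$

Say that $z$ \emph{reaches stem $k$} if it lifts to the $(N-k)$-skeleton. The obstruction to reaching stem $k+2$ is then its component in $\pi_{k,s}(\wt\bS)$ on the top cell. On the upper cell of a block, this component is annihilated by $\tilde\eta$. On the lower cell, it can be altered by any multiple of $\tilde\eta$, by changing the lift. So the classes in (i) never obstruct. Hence $z$ reaches stem $22$, and stem $30$ if $s\geq12$; if this stem exceeds $N$, then $z=0$. If a class of filtration $\geq9$ arrives on the bottom cell, its image in $\pi_N(X)$ vanishes by (iv). This settles $N=20,22,28,30$.

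For $N=24,26$, the class $\tau z$ has filtration $9$ and reaches stem $24$ by (ii). For $N=32,34$, the class $\tau^3z$ has filtration $10$ and reaches stem $32$. This settles $N=24,32$. For $N=26,34$, we are now on the $2$-cell, which is an upper cell. By (iii), $\pi_{24,9}(\wt\bS)$ and $\pi_{32,10}(\wt\bS)$ have order $2$, and $\tilde\eta$ is injective on them. So the obstruction vanishes, the class arrives on the bottom cell, and $2^ey=0$.

\subsection{The range $m\leq8$}

By the Atiyah-Hirzebruch spectral sequence, $\Tors\pi_N(X)$ has a filtration with one quotient for each even $k$ with $0<k\leq N$. This quotient is a subquotient of $\pi^s_k/\eta\pi^s_{k-1}$ if $k\equiv N\pmod4$, and of the kernel of $\eta$ on $\pi^s_k$ otherwise. Toda's tables \cite{Tod} give the following $2$-primary exponents.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline $k$&2&4&6&8&10&12&14&16&18\\
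\hline cokernel of $\eta$&1&1&2&2&1&1&2&2&4\\
\hline kernel of $\eta$&1&1&2&1&1&1&2&1&\\
\hline
\end{tabular}
\end{center}

For $m=4,5,6,7,8$, the resulting bounds are $2,4,4,16,16$. Each of them divides $(m-1)!$.

For $m=3$, we use the exact sequence
$$\pi^s_7(\cpinf_+)\xrightarrow{\trf}\pi^s_8\to\pi_6(\MT)\to\pi^s_6(\cpinf_+)\cong\bZ\oplus\bZ/2.$$
For the last group, and for the fact that $\trf$ is an odd multiple of $\nu$ on the $2$-cell of $\cpinf$, see \cite[\S2]{Eb}. The image of $\trf$ contains $\eta\sigma$. It also contains an element of $\langle\nu,\eta,\nu\rangle=\{\bar\nu\}$, namely the transfer of a coextension of $\nu$ in $\pi^s_7(\mathbb{CP}^2)$. These two elements generate $\pi^s_8$ \cite{Tod}. So the torsion of $\pi_6(\MT)$ has order at most $2$.

For $m=1,2$, the group is infinite cyclic \cite{MT}, \cite{Eb}. The proof of Theorem \ref{torsion} is complete.

\section{Conclusion}\label{end}

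The following criterion is standard; compare \cite{Arl}.

\begin{lem}\label{criterion}
Let $Z$ be a simply connected space and $d\in\bZ$. Then $d\,k^n=0$ if and only if there is a homomorphism $R:H_n(Z;\bZ)\to\pi_n(Z)$ such that $R\circ h$ is multiplication by $d$.
\end{lem}

\textbf{Proof:} Put $\pi=\pi_n(Z)$. The Serre spectral sequence gives an exact sequence
$$H^n(\tau_{\leq n}Z;\pi)\to\Hom(\pi,\pi)\to H^{n+1}(\tau_{\leq n-1}Z;\pi),$$
in which the identity of $\pi$ goes to $\pm k^n$. The first group is $H^n(Z;\pi)$. The first map is the surjection onto $\Hom(H_n(Z;\bZ),\pi)$, followed by composition with $h$.\qed

\medskip
\textbf{Proof of Theorem \ref{even}:} Write $\pi_{2m}(\BG)=\bZ x_m\oplus\Tors$. By Proposition \ref{free}, $h(x_m)\equiv(m-1)!z$ modulo torsion, with $z$ indivisible. If $R\circ h=d$, then $dx_m\equiv(m-1)!R(z)$ modulo torsion, so $(m-1)!$ divides $d$.

Conversely, choose $u:H_{2m}(\BG;\bZ)\to\bZ$ with $u(z)=1$, and set $R(w)=u(w)x_m$. Then $R\circ h$ sends $x_m$ to $(m-1)!x_m$ and is zero on the torsion subgroup. By Theorem \ref{torsion}, it is multiplication by $(m-1)!$ on the whole group. Now apply Lemma \ref{criterion}.\qed

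\medskip
\textbf{Proof of Theorem \ref{vanishing}:} For even $n$, this follows from Theorem \ref{even}. For $n=3$, it is Ebert's theorem \cite{Eb}. For odd $n\geq5$, combine Proposition \ref{odd} with the case $d=1$ of Lemma \ref{criterion}.\qed

\medskip
Finally, consider $k^5$. The transfer $\pi^s_5(\cpinf_+)\to\pi^s_6$ is an isomorphism \cite[\S2]{Eb}, so $\pi_5(\BG)$ is the cokernel of the transfer into $\pi^s_7\cong\bZ/240$. By the first part of the proof of Proposition \ref{odd}, this cokernel is $\bZ/2$. Since $k^5\neq0$, it has order $2$.

\begin{thebibliography}{99}\small
\bibitem{Ad} J. F. Adams, \emph{On the groups $J(X)$ IV}, Topology 5 (1966).
\bibitem{Ad2} J. F. Adams, \emph{Stable homotopy and generalised homology}, University of Chicago Press, 1974.
\bibitem{Arl} D. Arlettaz, \emph{On the $k$-invariants of iterated loop spaces}, Proc. Roy. Soc. Edinburgh Sect. A 110 (1988).
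\bibitem{BS} J. C. Becker, R. E. Schultz, \emph{Equivariant function spaces and stable homotopy theory I}, Comment. Math. Helv. 49 (1974).
\bibitem{Bou} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).
\bibitem{Bur} R. Burklund, \emph{How big are the stable homotopy groups of spheres?}, with an appendix joint with A. Senger, arXiv:2203.00670.
\bibitem{BHS} R. Burklund, J. Hahn, A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023); arXiv:1910.14116.
\bibitem{Cr} M. C. Crabb, \emph{$\bZ/2$-homotopy theory}, London Math. Soc. Lecture Note Ser. 44, 1980.
\bibitem{CK} M. C. Crabb, K. Knapp, \emph{The Hurewicz map on stunted complex projective spaces}, Amer. J. Math. 110 (1988).
\bibitem{DM1} D. M. Davis, M. Mahowald, \emph{$v_1$- and $v_2$-periodicity in stable homotopy theory}, Amer. J. Math. 103 (1981).
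\bibitem{DM2} D. M. Davis, M. Mahowald, \emph{$v_1$-periodic Ext over the Steenrod algebra}, Trans. Amer. Math. Soc. 309 (1988).
\bibitem{DM3} D. M. Davis, M. Mahowald, \emph{The image of the stable $J$-homomorphism}, Topology 28 (1989).
\bibitem{Eb} J. Ebert, \emph{The low-dimensional homotopy of the stable mapping class group}, arXiv:0707.1014.
\bibitem{Gal} S. Galatius, \emph{Mod $p$ homology of the stable mapping class group}, Topology 43 (2004); arXiv:math/0401168.
\bibitem{GMT} S. Galatius, I. Madsen, U. Tillmann, \emph{Divisibility of the stable Miller-Morita-Mumford classes}, J. Amer. Math. Soc. 19 (2006); numbering as in arXiv:math/0701247.
\bibitem{Gon} J. Gonz\'alez, \emph{A vanishing line in the $BP\langle1\rangle$-based Adams spectral sequence}, Topology 39 (2000).
\bibitem{Kane} R. M. Kane, \emph{Operations in connective $K$-theory}, Mem. Amer. Math. Soc. 34 (1981), no. 254.
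\bibitem{Lel} W. Lellmann, \emph{Operations and co-operations in odd-primary connective $K$-theory}, J. London Math. Soc. 29 (1984).
\bibitem{MT} I. Madsen, U. Tillmann, \emph{The stable mapping class group and $Q(\cpinf_+)$}, Invent. Math. 145 (2001).
\bibitem{MW} I. Madsen, M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
\bibitem{Mah} M. Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. 92 (1981).
\bibitem{MaT} M. Mahowald, M. Tangora, \emph{Some differentials in the Adams spectral sequence}, Topology 6 (1967).
\bibitem{MMM} B. M. Mann, E. Y. Miller, H. R. Miller, \emph{$S^1$-equivariant function spaces and characteristic classes}, Trans. Amer. Math. Soc. 295 (1986).
\bibitem{Mat} A. Mathew, \emph{Torsion exponents in stable homotopy and the Hurewicz homomorphism}, Algebr. Geom. Topol. 16 (2016).
\bibitem{Pet} F. P. Peterson, \emph{Some remarks on Chern classes}, Ann. of Math. 69 (1959).
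\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).
\bibitem{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd edition, AMS Chelsea, 2004.
\bibitem{Rog} J. Rognes, \emph{Two-primary algebraic $K$-theory of pointed spaces}, Topology 41 (2002).
\bibitem{Tod} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, 1962.
\end{thebibliography}

\end{document}
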